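\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\SIGMAP}{\mathsf{\Sigma}_2^{\mathsf{P}}}
\newcommand{\PIP}{\mathsf{\Pi}_2^{\mathsf{P}}}
\newcommand{\FROB}{\textnormal{\textsc{Frobenius}}}
\newcommand{\COFROB}{\textnormal{\textsc{coFrobenius}}}
\newcommand{\PISAT}{\mathsf{\Pi}_2\textnormal{\textsc{Sat}}}

\begin{document}

\title{A Short Proof of the $\SIGMAP$-Completeness\\ of the Frobenius Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Matsubara's theorem that deciding $g(A)\geq k$ is $\SIGMAP$-complete under Karp reductions. Here $A$ is a finite set of coprime positive integers, and the \emph{Frobenius number} $g(A)$ is the largest integer that is not a sum of elements of $A$, with repetitions allowed. The known proof, recently clarified by Rothvoss, passes through quantified $3$-dimensional matching and must control the carries in a positional encoding. We reduce directly from quantified satisfiability, assigning one prime to each clause. Neither matchings nor carries appear. In their place we use the fact that a prime which does not divide a sum fails to divide one of the summands.
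\end{abstract}

\section{Introduction}
\label{sec:introduction}

Which amounts can be paid with coins of given denominations is a classical question of number theory~\cite{RamirezAlfonsin2005}. Let $A$ be a finite set of integers, each at least $2$, with $\gcd A=1$. An integer is \emph{representable} if it is a nonnegative integer combination of the elements of $A$. All sufficiently large integers are representable, and the largest exception is the \emph{Frobenius number} $g(A)$. For instance, $g(\{5,7,9\})=13$. We write $\FROB$ for the problem of deciding, given $A$ and $k$ in binary, whether $g(A)\geq k$, and $\COFROB$ for its complement.

\subsection{Results of This Work}

We give a new proof of the theorem of Matsubara~\cite{Matsubara2016} that $\FROB$ is $\SIGMAP$-complete under Karp reductions. It consists of a single reduction to $\COFROB$ from $\PISAT$, the canonical $\PIP$-complete problem. Besides the completeness of $\PISAT$, it uses only the Chinese remainder theorem and the fact that the $m$-th prime is polynomially bounded in $m$.

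Two changes make the proof simpler than those in \cite{Matsubara2016,Rothvoss2026}. First, we describe an integer by its residues modulo small primes instead of its digits. Residues add independently, so the analysis of carries, which is the delicate step of both earlier texts, disappears. Second, we ask only that the summands \emph{cover} all coordinates, and we let them overlap. With one coordinate per clause, covering is satisfiability itself. Thus the hardness of quantified $3$-dimensional matching, on which both earlier texts rest, is not needed.

\subsection{Related Work}

\subsubsection{Complexity of the Frobenius Problem}

Kannan~\cite{Kannan1992} showed how to compute $g(A)$ in polynomial time when $|A|$ is fixed. For unrestricted $|A|$, Ram\'irez-Alfons\'in~\cite{RamirezAlfonsin1996} proved $\mathsf{NP}$-hardness under Turing reductions.

Matsubara~\cite{Matsubara2016} started from quantified $3$-dimensional matching, which McLoughlin~\cite{McLoughlin1984} had proved $\PIP$-complete by a reduction from $\PISAT$ in her work on the covering radius of codes. He reduced it to a quantified integer knapsack problem, and that problem to $\COFROB$. Rothvoss~\cite{Rothvoss2026} gave a streamlined account of this argument, which is the simplest earlier proof that we know. It merges the last two reductions and keeps both McLoughlin's theorem and the positional encoding. Carries are excluded there by a tight count of the contributions to the digits.

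\subsubsection{Origins of the Techniques}

We retain three ideas from Matsubara's construction: to include in $A$ all patterns of values on a few coordinates, to limit the number of summands through their size, and to read the universally quantified choice from the integer to be represented.

The other ingredients are also known individually. Encoding satisfiability by residues modulo small primes goes back to Stockmeyer and Meyer~\cite{StockmeyerMeyer1973}. Bounding the occurrences of a variable by a cycle of implications is a standard device; see Tovey~\cite{Tovey1984}. Studying $g(A)$ through the residue classes modulo one element of $A$ is the approach of Brauer and Shockley~\cite{BrauerShockley1962}.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes the notation and states the facts that we cite. Section~\ref{sec:completeness} illustrates the reduction and then proves the theorem. Section~\ref{sec:conclusion} contains closing remarks.

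\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Basic Concepts and Notations}

A \emph{literal} is a variable $x$ or its negation $\neg x$. We regard a clause as a set of literals and a CNF formula as a list of clauses.

Let $p_1,\dots,p_m$ be the first $m$ odd primes. By the Chinese remainder theorem, any $p_1\cdots p_m$ consecutive integers include exactly one with prescribed residues modulo $p_1,\dots,p_m$. By Chebyshev's estimate, $p_m=O(m\log m)$ (Theorem~9 in \cite{HardyWright}). In particular, trial division finds these primes in time polynomial in $m$.

\subsection{Complexity Classes}

A language $L$ is in $\PIP$ if there is a polynomial-time predicate $R$ such that $w\in L$ exactly when $\forall u\,\exists v\,R(w,u,v)$, where $u$ and $v$ range over strings of length polynomial in $|w|$. The complements of these languages form $\SIGMAP$. A Karp reduction is a polynomial-time many-one reduction.

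\subsection{Computational Problems}

Well-formed instances of the following problems can be recognized in polynomial time, so we disregard other strings when taking complements.

\begin{problem}[$\FROB$ and $\COFROB$]
\

\noindent\emph{Instance:} A positive integer $k$ and a finite set $A$ of integers with $|A|\geq2$, $\min A\geq 2$, and $\gcd A=1$, all written in binary.

\noindent\emph{Question:} For $\FROB$, is $g(A)\geq k$? For $\COFROB$, is $g(A)<k$, that is, is every integer $z\geq k$ representable?
\end{problem}

\begin{problem}[$\PISAT$]
\

\noindent\emph{Instance:} A CNF formula $\varphi$ over a nonempty set of variables, each marked as \emph{universal} or \emph{existential}.

\noindent\emph{Question:} Does every assignment to the universal variables extend to an assignment that satisfies $\varphi$?

\noindent\emph{Comment:} $\PISAT$ is $\PIP$-complete under Karp reductions~\cite{Stockmeyer1976,Wrathall1976}.
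\end{problem}

\section{The $\SIGMAP$-Completeness of $\FROB$}
\label{sec:completeness}

Subsection~\ref{subsec:ideas} explains the reduction on an example. The proof in Subsection~\ref{subsec:main} does not depend on it.

\subsection{Ideas of a Reduction from $\PISAT$ to $\COFROB$}
\label{subsec:ideas}

Consider the yes instance $\forall x_1\exists x_2\,(x_1\vee x_2)\wedge(\neg x_1\vee\neg x_2)$. We add the trivial clauses $x_1\vee\neg x_1$ and $x_2\vee\neg x_2$, and give the four clauses the primes $3,5,7,11$. Their product $N=1155$ is put into $A$. For each literal, we also put into $A$ the integers in $[3N,4N)$ that have the residues shown in Table~\ref{tab:coins}, and we call them its \emph{coins}. A coin can be nonzero only at clauses that contain its literal. For the universal variable $x_1$, the residue $1$ modulo $3$ stands for ``true''.

\begin{table}[htbp]
\centering
\caption{Residues of the coins, where $*$ denotes an arbitrary residue}
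\label{tab:coins}
\begin{tabular}{ccccc}
\hline
Literal & $x_1\vee\neg x_1$ & $x_2\vee\neg x_2$ & $x_1\vee x_2$ & $\neg x_1\vee\neg x_2$\\
 & mod $3$ & mod $5$ & mod $7$ & mod $11$\\
\hline
$x_1$      & $1$        & $0$ & $*$ & $0$\\
$\neg x_1$ & $0$ or $2$ & $0$ & $0$ & $*$\\
$x_2$      & $0$        & $*$ & $*$ & $0$\\
$\neg x_2$ & $0$        & $*$ & $0$ & $*$\\
\hline
\end{tabular}
\end{table}

A representation of an integer $z\in[8N,9N)$ has room for at most two coins. If all four residues of $z$ are nonzero, the literals of these coins must meet all four clauses, so they form a satisfying assignment. The residue of $z$ modulo $3$ dictates the value of $x_1$ in it. For example, $z=9244$ has the residues $(1,4,4,4)$, and
\[
9244=4015+4074+N,
\]
where $4015$ is a coin of $x_1$ with residues $(1,0,4,0)$, and $4074$ is a coin of $\neg x_2$ with residues $(0,4,0,4)$.

\subsection{The Main Theorem}
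\label{subsec:main}

\begin{theorem}
\label{thm:co}
Under Karp reductions, $\COFROB$ is complete for $\PIP$.
\end{theorem}

\begin{proof}
\emph{Membership.} Since we can always add copies of $\min A$, we have $g(A)<k$ if and only if every integer $z$ with $k\leq z<k+\min A$ has a representation. Both $z$ and the coefficients, which are at most $z$, have polynomial length. Hence $\COFROB\in\PIP$.

\medskip
\noindent\emph{Preparing the formula.} For hardness, let $\varphi$ be an instance of $\PISAT$. For each variable $x$ that occurs in $\varphi$, replace its occurrences by distinct new existential variables $y_1,\dots,y_h$, keeping the signs, and add the clauses $x\to y_1$, $y_1\to y_2$, \dots, $y_h\to x$. These clauses say exactly that all copies equal $x$, so the answer is unchanged. Every literal now lies in at most two clauses.

Let $x_1,\dots,x_n$ be all the variables, old and new. Add the trivial clauses $C_i=\{x_i,\neg x_i\}$ for $1\leq i\leq n$, and call the other clauses $C_{n+1},\dots,C_m$. From now on $\varphi$ denotes this formula, in which every literal lies in at most three clauses.

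\medskip
\noindent\emph{The reduction.} Let $p_1,\dots,p_m$ be the first $m$ odd primes, and put
\[
N=p_1\cdots p_m,\qquad k=n(n+2)N.
\]
For a literal $\ell\in\{x_i,\neg x_i\}$, an \emph{$\ell$-coin} is an integer $a$ such that
\begin{enumerate}
\item[(I)] $(n+1)N\leq a<(n+2)N$;
\item[(II)] $p_j$ divides $a$ whenever $\ell\notin C_j$;
\item[(III)] if $x_i$ is universal, then $a\equiv1\pmod{p_i}$ holds exactly when $\ell=x_i$.
\end{enumerate}
Let $A$ consist of the coins of all literals, together with $N$ and $k+N+1$. The last element serves only to ensure that $\gcd A=1$. Since $\min A=N\geq3$, the pair $(A,k)$ is an instance of $\COFROB$.

For a literal $\ell$, let $P$ be the product of the at most three primes $p_j$ with $\ell\in C_j$. The integers satisfying (I) and (II) are $(n+1)N+tN/P$ for $t=0,\dots,P-1$. As $P\leq p_m^3$ and $N$ has $O(m\log m)$ bits, we can compute $(A,k)$ in polynomial time. We claim that $\varphi$ is a yes instance if and only if every integer $z\geq k$ is representable.

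\medskip
\noindent\emph{The ``only if'' part.} Let $z\geq k$. Make each universal variable $x_i$ true exactly when $z\equiv1\pmod{p_i}$, and extend this to a satisfying assignment. Let $\ell_i\in\{x_i,\neg x_i\}$ be the true literal of $x_i$. Allot every clause to one true literal that it contains; for $i\leq n$, the clause $C_i$ necessarily goes to $\ell_i$. By the Chinese remainder theorem, there are integers $a_1,\dots,a_n$ in the range (I) such that, modulo each $p_j$,
\[
a_i\equiv
\begin{cases}
z & \text{if $C_j$ is allotted to $\ell_i$},\\
0 & \text{otherwise}.
\end{cases}
\]
Each $a_i$ is an $\ell_i$-coin: (II) holds by construction, and (III) holds because $a_i\equiv z\pmod{p_i}$. The sum $a_1+\dots+a_n$ is congruent to $z$ modulo every $p_j$, hence modulo $N$, and by (I) it is less than $k\leq z$. Adding copies of $N$ to it gives $z$.

\medskip
\noindent\emph{The ``if'' part.} Let $\sigma$ be an assignment to the universal variables. Choose $z$ with $k\leq z<k+N$ such that, modulo each $p_j$,
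\[
z\equiv
\begin{cases}
1 & \text{if $j\leq n$ and $x_j$ is a universal variable that is true under $\sigma$},\\
2 & \text{otherwise}.
\end{cases}
\]
Write $z$ as a sum of elements of $A$. Since $z<k+N=(n+1)^2N$, condition (I) shows that the sum consists of copies of $N$ and at most $n$ coins, counted with multiplicity. Label each of these coins with one literal $\ell$ for which it is an $\ell$-coin.

Each $p_j$ divides $N$ but not $z$, so it fails to divide some coin in the sum. By (II), the label of that coin lies in $C_j$. Thus \emph{every clause contains a label}. As $C_1,\dots,C_n$ are disjoint and there are at most $n$ coins, the coins can be listed as $a_1,\dots,a_n$, with $a_i$ labeled $x_i$ or $\neg x_i$. Making the labels true therefore defines an assignment, and it satisfies every clause.

Finally, by (II), $p_i$ divides every summand other than $a_i$, so $a_i\equiv z\pmod{p_i}$. For universal $x_i$, condition (III) now says that $a_i$ is labeled $x_i$ exactly when $x_i$ is true under $\sigma$. Hence the satisfying assignment extends $\sigma$.
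\end{proof}

Taking complements in Theorem~\ref{thm:co} yields Matsubara's theorem.

\begin{theorem}
\label{thm:main}
Under Karp reductions, $\FROB$ is complete for $\SIGMAP$.
\end{theorem}

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have derived the $\SIGMAP$-completeness of $\FROB$ from that of quantified satisfiability by one reduction. The integer to be represented supplies the universal assignment, the coins of a representation supply its extension, and each clause is checked by one divisibility condition.

Matsubara~\cite{Matsubara2016} also asked whether deciding $g(A)=k$ is $\mathsf{D}_2^{\mathsf{P}}$-complete, and whether computing $g(A)$ is complete for $\mathsf{F\Delta}_3^{\mathsf{P}}$. We have not addressed these questions. Our argument determines only on which side of $k$ the number $g(A)$ lies, and a natural next step is to modify the construction so as to control its exact value.

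\end{document}
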